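\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1: }{\bf #2}.}

\begin{document}
\title[The connectivity threshold for topological alignment]{The sharp connectivity threshold for\\ short-range topological alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shvydkoy and Tadmor proved that smooth solutions of their topological alignment model on $\T^n$ flock at the rate $(\ln t)^{-1/2}$ if the density is bounded below by $c/(1+t)$. We prove the rate $\exp(-c\int_0^t\mu)$, where $\mu(t)$ is the least mass of a ball of fixed radius. Hence $\int^\infty\mu=\infty$ suffices for flocking. Under the original hypothesis the rate is algebraic, and it is exponential if the constant in that hypothesis is large. The proof uses the neighborhood graph of a Poisson sample of the crowd. Among short-range kernels that dominate the topological one, the criterion is optimal in every dimension $n\ge2$. For $n\geq3$, a bounded perturbation of the topological kernel already admits smooth non-vacuous solutions that never flock.
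\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Short-range alignment and the loss of connectivity}
Agents who see only their close neighbors can agree on a velocity only if momentum is relayed across the crowd. We ask how fast the crowd may thin out before this relay fails. The setting is the Euler alignment system on $\T^n=\R^n/2\pi\Z^n$,
\begin{equation}\label{e:main}
\left\{\begin{aligned}
\rho_t+\nabla\cdot(\rho u)&=0,\\
u_t+u\cdot\nabla u&=\mathrm{p.v.}\!\int_{\T^n}\phi(t,x,y)\big(u(y)-u(x)\big)\rho(y)\,dy,
\end{aligned}\right.
\end{equation}
with a symmetric kernel $\phi\ge0$. The total mass $M$ and the mean velocity $u_\infty=M^{-1}\int\rho u$ are conserved. A solution \emph{flocks} if $|u(t)-u_\infty|_\infty\to0$. We write $dm_t=\rho(t,x)\,dx$ and $\rho_-(t)=\min_x\rho(t,x)$.

\medskip\noindent{\bf Metric communication}.
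For short-range kernels depending on $|x-y|$, alignment in the energy norm follows from $\int^\infty\rho_-^2\,dt=\infty$ and an upper bound on the density \cite{ST,Ta}. Shvydkoy \cite{Sh} removed the upper bound, assuming that small balls have mass $\gtrsim t^{-1/2}$. Masses of balls also enter the theorem of Morales, Peszek and Tadmor \cite{MPT} on strongly coupled flocks. On the circle no connectivity assumption is needed, by the work of Dietert and Shvydkoy \cite{DS}.

\medskip\noindent{\bf Topological communication}.
Shvydkoy and Tadmor \cite{ST} introduced kernels that are stronger where the crowd is thinner:
\begin{equation}\label{e:topo}
\phi_\rho(x,y)=\frac{h(|x-y|)}{|x-y|^{n+\alpha-\tau}\,m_t(\Omega(x,y))^{\tau/n}},\qquad 0<\alpha<2,\quad\tau\ge0 .
\end{equation}
Here $h$ is smooth, $\one_{r<R_0}\lesssim h(r)\lesssim\one_{r<2R_0}$, and $R_0<\pi/2$. Their principal model is $\tau=n$. For us, the regions $\Omega(x,y)=\Omega(y,x)$ are similar copies of one convex body of revolution with tips $x,y$, contained in the closure of the lune
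\[
L(x,y)=B(x,|x-y|)\cap B(y,|x-y|).
\]
This includes the parabolic region of \cite{ST} and the ball with diameter $[x,y]$.

The main flocking result of \cite{ST}, Theorem 1.3 there, states that for $\tau=n$
\begin{equation}\label{e:ST}
\rho_-(t)\ge\frac{c}{1+t}\qquad\Longrightarrow\qquad|u(t)-u_\infty|_\infty\lesssim\frac1{\sqrt{\ln t}} .
\end{equation}
For $\tau\le n+\alpha$, \cite[Theorem 5.1]{ST} assumes $\rho_-\gtrsim(1+t)^{-\beta}$ with $\beta\le\beta_0=\min\{1,\frac n{2n-\tau}\}$, and gives the rate $o(t^{-(1-\beta/\beta_0)/2})$. Later work established local well-posedness \cite{RS} and constructed global parallel shear and nearly aligned solutions \cite{LRS}. Leslie and Peszek \cite{LP} studied regular and purely topological protocols in one dimension. As far as we know, \eqref{e:ST} is the best published result for general smooth solutions of the principal model when $n\ge2$.

\subsection{An integral criterion for flocking}
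Throughout we put
\[
\theta=\frac\tau n\in[0,2),\qquad\kappa=2-\theta,
\]
so that $\theta=\kappa=1$ for the principal model. We assume only that, for some $\lambda>0$,
\begin{equation}\label{e:H}
\phi(t,x,y)=\phi(t,y,x)\ge\lambda\,\frac{\one_{|x-y|<R_0}}{m_t(L(x,y))^{\theta}} .
\end{equation}
The kernel \eqref{e:topo} satisfies \eqref{e:H} when $\tau\le n+\alpha$. Connectivity is measured by
\[
\mu_r(t)=\frac1M\min_{x}m_t(B(x,r)),\qquad\mu(t)=\mu_{R_0/4}(t)\gtrsim\rho_-(t).
\]

\begin{theorem}[{\bf Flocking criterion}]\label{t:flock}
Let $n\ge1$, and let $(\rho,u)$ be a global smooth solution of \eqref{e:main} with a kernel satisfying \eqref{e:H}. Then for all $t\ge s\ge0$,
\begin{equation}\label{e:rate}
|u(t)-u_\infty|_\infty\le C\,|u(s)-u_\infty|_\infty\exp\Big(-c\lambda M^{1-\theta}\int_s^t\mu(t')^{\kappa}\,dt'\Big),
\end{equation}
where $C,c>0$ depend only on $n,R_0,\theta$. In particular, the solution flocks if $\int^\infty\mu^\kappa\,dt=\infty$.
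\end{theorem}

Fast alignment stops the thinning of the crowd, so this estimate improves itself.

\begin{theorem}[{\bf Algebraic and exponential rates}]\label{t:rates}
In the setting of Theorem \ref{t:flock}, there is $c_*=c_*(n,R_0,\theta,\lambda,M)>0$ such that the following hold.
\begin{itemize}
\item[(a)] If $\rho_-(t)\ge c_0(1+t)^{-1/\kappa}$, then $|u(t)-u_\infty|_\infty\lesssim(1+t)^{-c_*c_0^\kappa}$.
\item[(b)] If $\limsup_{t\to\infty}\frac{c_*}{\ln t}\int_0^t\rho_-^\kappa>1$, then $\inf_t\mu(t)>0$ and $|u(t)-u_\infty|_\infty$ decays exponentially. Moreover, $\rho(t,x+tu_\infty)\,dx$ converges exponentially to a measure in the Wasserstein distance $W_\infty$.
\end{itemize}
\end{theorem}

Thus the hypothesis of \eqref{e:ST} gives an algebraic rate, and an exponential one if its constant is large. The algebraic rates quoted above for $\beta<\beta_0$ all become exponential. For $n<\tau\le n+\alpha$ the admissible exponent is $1/\kappa=\frac n{2n-\tau}$, which exceeds $\beta_0=1$. Finally, the proof in \cite{ST} needs corners at the tips of $\Omega(x,y)$, and ours does not.

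\subsection{Optimality: smooth solutions that do not flock}
One would like to drop the hypothesis on the density altogether. In the class \eqref{e:H} it cannot even be weakened.

\begin{theorem}[{\bf The criterion is sharp}]\label{t:sharp}
Let either $n\ge3$, $0\le\tau\le n+\alpha$ and $\eta=0$, or $n=2$, $2\le\tau\le2+\alpha$ and $\eta>0$. Let $\phi_\rho$ be any kernel \eqref{e:topo} with $R_0$ smaller than an absolute constant. In each of the cases below there is a global $C^\infty$ solution of \eqref{e:main}, with positive and uniformly bounded density, for a kernel
\[
\phi=\phi_\rho+\psi,\qquad0\le\psi(t,x,y)=\psi(t,y,x)\lesssim\rho_-(t)^{1-\theta-\eta}\,\one_{|x-y|<C_nR_0},\qquad\psi\in C^\infty .
\]
\begin{itemize}
\item[(a)] Given a non-increasing $\omega:[0,\infty)\to(0,\infty)$ with $\int^\infty\omega^\kappa\,dt<\infty$, the solution satisfies $\rho_-(t)\gtrsim\omega(t)$ and $\inf_t|u(t)-u_\infty|_\infty>0$.
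\item[(b)] Given a sufficiently small $c_0>0$, the solution satisfies $\rho_-(t)=c_0(T+t)^{-1/\kappa}$ for some $T$, and $|u(t)-u_\infty|_\infty\gtrsim(1+t)^{-C_*c_0^\kappa}$, with $C_*$ independent of $c_0$.
\end{itemize}
\end{theorem}

For $\tau=n\ge2$ and small $R_0$, therefore, a monotone bound $\rho_-\gtrsim\omega$ forces flocking for all short-range kernels satisfying \eqref{e:H} \emph{if and only if} $\int^\infty\omega\,dt=\infty$. The algebraic rate in Theorem \ref{t:rates}(a) is also optimal for small $c_0$, up to the value of $c_*$.

If $n\ge3$ and $\tau\le n$, then $\psi$ is bounded. In that case $\phi$ is again of the form \eqref{e:topo}, with $h$ replaced by a symmetric coefficient $H(t,x,y)$ such that $\one_{|x-y|<R_0}\lesssim H\lesssim\one_{|x-y|<C_nR_0}$. We stress that $\psi$ depends on time and is constructed together with the solution. We do not decide whether all smooth solutions flock when $\psi=0$; see Section \ref{s:disc}.

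\subsection{Notation}
Balls are open and $|f|_p$ is the $L^p$ norm. In a \emph{smooth solution}, $\rho>0$ and $u$ are $C^1$, and the principal value in \eqref{e:main} converges locally uniformly. For \eqref{e:topo} the last property holds if $u\in C^2$; see \cite[Appendix A]{ST}. Symmetrization then gives, for each component $f$ of $u-u_\infty$, the energy law
\begin{equation}\label{e:energy}
\frac d{dt}\int f^2\,dm_t=-\iint\phi\,|f(x)-f(y)|^2\,dm_t(x)\,dm_t(y).
\end{equation}
The alignment operator of \eqref{e:topo} is $\cC_\rho f(x)=\mathrm{p.v.}\int\phi_\rho(x,y)(f(y)-f(x))\rho(y)\,dy$.

\section{Topological enstrophy and random neighborhood graphs}

In this section $m$ is a probability measure on $\T^n$ with a positive continuous density, and
\[
\mu=\min_xm(B(x,R_0/4)),\qquad\cD(f)=\iint_{|x-y|<R_0}\frac{|f(x)-f(y)|^2}{m(L(x,y))^\theta}\,dm(x)\,dm(y).
\]
The next proposition says that $\cD(f)$ controls the oscillation of $f$ outside a set too light to fill any ball of radius $R_0/4$. No doubling property of $m$ is assumed.

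\begin{proposition}\label{p:key}
For every continuous $f:\T^n\to\R$ there are $a\le b$ in $[\min f,\max f]$ such that
\[
m(f<a)\le\frac\mu4,\qquad m(f>b)\le\frac\mu4,\qquad\mu^\kappa(b-a)^2\le C_0\,\cD(f),
\]
where $C_0=C_0(n,R_0,\theta)$.
\end{proposition}

We use two classical tools. The first is the connectedness of the relative neighborhood graph of a finite set \cite{To}, in which $x$ and $y$ are joined when $L(x,y)$ contains no point of the set. We reprove the version we need. The second is the Mecke formula \cite[Chapter 4]{LaP}, in the following form. Let $\Pi$ be a Poisson process of intensity $sm$, and let $\Pi'$ be either $\Pi$ or an independent copy of it. Then for $F\ge0$,
\begin{equation}\label{e:mecke}
\E\sum_{x\in\Pi',\,y\in\Pi,\,x\ne y}F(x,y)\one_{\Pi\cap L(x,y)=\emptyset}=s^2\iint F(x,y)\,e^{-s\,m(L(x,y))}\,dm(x)\,dm(y).
\end{equation}

\begin{proof}
Choose quantiles $a,b$ with
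\[
m(f<a)\le\mu/4\le m(f\le a),\qquad m(f>b)\le\mu/4\le m(f\ge b).
\]
Since $\mu\le1$, we have $a\le b$. Cover $\T^n$ by balls $B_1,\dots,B_N$ of radius $R_0/4$, with $N=N(n,R_0)$. Let $J\ge1$ be the least integer with $(N+2)e^{-2^J\mu/4}\le\frac14$. Then $2^J\le C/\mu$.

\step{1}{sampling}
Let $\Gamma_0,\dots,\Gamma_J$ be independent Poisson processes, with intensity $m$ for $\Gamma_0$ and $2^{j-1}m$ for $\Gamma_j$, $j\geq1$. Then $\Pi_j=\Gamma_0\cup\dots\cup\Gamma_j$ has intensity $2^jm$, and $\Gamma_{j+1}$ is an independent copy of it. For $j<J$, let $S_j^2$ be the sum of $|f(x)-f(y)|^2$ over the pairs
\[
x\in\Gamma_{j+1},\quad y\in\Pi_j,\quad|x-y|<R_0,\quad\Pi_j\cap L(x,y)=\emptyset .
\]
Call a pair $x,y\in\Pi_J$ a \emph{link} if $|x-y|<R_0$ and $\Pi_J\cap L(x,y)=\emptyset$. Let $S_J^2$ be the corresponding sum over links. Since $e^{-r}\le r^{-\theta}$ for $r>0$, \eqref{e:mecke} gives $\E S_j^2\le2^{j\kappa}\cD(f)$ for all $j\le J$. As $\kappa>0$, the sum $S=\sum_{j\le J}S_j$ satisfies
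\begin{equation}\label{e:ES}
\E S\le C\mu^{-\kappa/2}\cD(f)^{1/2}.
\end{equation}

\step{2}{a forest with few trees}
If $x\in\Gamma_{j+1}$ and $B(x,R_0)$ meets $\Pi_j$, let the parent of $x$ be a nearest point $y\in\Pi_j$. All other points of $\Pi_J$ are roots. The pair $(x,y)$ occurs in $S_j$, because $L(x,y)\subset B(x,|x-y|)$. A path from a point to its root uses each generation at most once. Hence the oscillation of $f$ on each tree is at most $2\sum_{j<J}S_j$.

A point of $\Gamma_{j+1}\cap B_i$ can be a root only if $\Pi_j\cap B_i=\emptyset$. So the number $\nu$ of trees satisfies
\begin{equation}\label{e:Enu}
\E\nu\le1+\sum_{i=1}^N\sum_{j\ge0}2^jm(B_i)e^{-2^jm(B_i)}\le1+2N.
\end{equation}

\step{3}{joining the trees}
By Markov's inequality and the choice of $J$, with probability at least $\frac14$ we have $S\le4\E S$, $\nu\le4\E\nu$, and $\Pi_J$ meets each of the sets $B_1,\dots,B_N$, $\{f\le a\}$, $\{f\ge b\}$. Fix such a sample.

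The links connect $\Pi_J$. Indeed, split $\Pi_J$ into two non-empty classes, and let $x,y$ be a closest pair from different classes. Every $B_i$ is occupied, points in equal or intersecting balls are less than $R_0$ apart, and $\T^n$ is connected. Hence $|x-y|<R_0$. A point of $\Pi_J\cap L(x,y)$ would form a closer such pair with $x$ or with $y$. So $x,y$ is a link.

It follows that any two points of $\Pi_J$ are joined by a chain of at most $\nu$ trees and $\nu-1$ links. Along each link $f$ changes by at most $S_J$. Thus $b-a\le2\nu S$, and \eqref{e:ES}, \eqref{e:Enu} finish the proof.
\end{proof}

\section{Flocking of smooth solutions}

As in \cite{ST}, we combine the energy law with the equation at the extrema of the velocity. Proposition \ref{p:key} lets us close the two into a single differential inequality.

\begin{proof}[{\bf Proof of Theorem \ref{t:flock}}]
Replacing $(\rho,\phi,\lambda)$ by $(\rho/M,M\phi,\lambda M^{1-\theta})$, we assume $M=1$. Let $f$ be a component of $u-u_\infty$, let $f_\pm(t)$ be its extreme values, and put $A=f_+-f_-$. These functions are locally Lipschitz. Apply Proposition \ref{p:key} to $f(t)$ and $m_t$.

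Let $x_+$ be a maximum point and $B=B(x_+,R_0)$. For $y\in B$ we have $L(x_+,y)\subset B$. Also $m_t(B)\ge\mu$, so $\{f\le b\}$ carries at least half of the mass of $B$. Evaluating \eqref{e:main} at $x_+$, we obtain for a.e.\ $t$
\[
-\dot f_+\ge\frac{\lambda}{m_t(B)^\theta}\int_B(f_+-f)\,dm_t\ge\frac\lambda2m_t(B)^{1-\theta}(f_+-b)\ge\frac\lambda2\mu^\kappa(f_+-b).
\]
The last step uses $\mu\le m_t(B)\le1$. In the same way $\dot f_-\ge\frac\lambda2\mu^\kappa(a-f_-)$. Therefore
\[
\frac d{dt}A^2\le-\lambda\mu^\kappa A\big(A-(b-a)\big)\le-\frac\lambda2\mu^\kappa A^2+\lambda C_0\cD(f).
\]
By \eqref{e:energy} and \eqref{e:H}, the energy $\mathcal E=\int f^2\,dm_t$ obeys $\dot{\mathcal E}\le-\lambda\cD(f)$. Since $\int f\,dm_t=0$, we have $\mathcal E\le|f|_\infty^2\le A^2\le4|f|_\infty^2$. Hence $\mathcal H=A^2+C_0\mathcal E$ is comparable to $|f|_\infty^2$ and satisfies
\[
\dot{\mathcal H}\le-\frac{\lambda\mu^\kappa}{2(1+C_0)}\,\mathcal H .
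\]
Integrating and summing over the components gives \eqref{e:rate}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:rates}}]
Write $U(t)=|u(t)-u_\infty|_\infty$. Since $\mu_r\ge|B(0,r)|\rho_-/M$, \eqref{e:rate} gives
\[
U(t)\le CU(0)e^{-Y(t)},\qquad Y(t)=c_*\int_0^t\rho_-^\kappa,
\]
for a suitable $c_*$. This proves (a).

For (b) we use a continuity argument in the spirit of \cite{MPT}. With $C,c$ as in \eqref{e:rate}, suppose that at some time $T$
\begin{equation}\label{e:trap}
CU(T)\le\frac{R_0}{16}\,c\lambda M^{1-\theta}\mu_{R_0/8}(T)^\kappa .
\end{equation}
As long as $\int_T^tU\le R_0/8$, the flow carries each ball $B(x,R_0/8)$ into $B(x+(t-T)u_\infty,R_0/4)$. So $\mu(t)\ge\mu_{R_0/8}(T)$, and then \eqref{e:rate} and \eqref{e:trap} give $\int_T^tU\le R_0/16$. Both bounds therefore hold for all $t\ge T$, and $U$ decays exponentially. In the frame moving with $u_\infty$, the flow map converges uniformly and exponentially. This gives the convergence of the density.

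If \eqref{e:trap} failed for all $T$, we would have $\dot Y\le C'e^{-Y}$. Then $Y(t)\le\ln(1+C't)$, contrary to the hypothesis.
\end{proof}

\section{Smooth solutions that do not flock}

Agents on the torus can move forever on straight lines without coming within range of one another. These are the locked states of \cite{DS,Sh}. We put heavy clusters in such a state, surround them by a background of density $\delta(t)$, and let the background drain slowly into the clusters. We first choose $(\rho,u)$ and then solve for $\psi$. The difficulty is to keep $\psi$ non-negative.

\subsection{The common framework}\label{s:frame}
Let $r_*=\frac1{10}$ if $n\ge3$. For $n=2$, $r_*$ is a small absolute constant fixed in Section \ref{s:plane}. A dilation of $x$ and $u$ that preserves masses also preserves the form of \eqref{e:main} and \eqref{e:topo}. Since $R_0$ is small, we may therefore assume that the torus is $\R^n/4N\Z^n$ for an integer $N\ge2$, and that $r_*/20\le R_0\le r_*/10$.

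Put $d=\min\{n,3\}$. The fields below are $4$-periodic and depend only on $x_1,\dots,x_d$, and vectors lie in $\R^d$. The average over a period cell is $\av\cdot$. A prime denotes evaluation at $y$, and $\av\cdot_y$ is the average in $y$. We set
\[
\mathcal F[\Psi](x)=\av{\Psi(x,y)(u'-u)}_y,\qquad p=1+\tfrac35\kappa .
\]
Note that $p-(\theta-1)_+>\kappa$. We may assume $\eta<p-1$.

\begin{proposition}\label{p:constr}
There are $K,\delta_*>0$ with the following property. Let $\delta:[0,\infty)\to(0,\delta_*]$ be smooth, with
\begin{equation}\label{e:delta}
|\dot\delta|+|\ddot\delta|\le\delta^pA,\qquad A(t):=\exp\Big(-K\int_0^t\delta^\kappa\Big).
\end{equation}
Then there are smooth $\rho,u$ and a smooth symmetric kernel $\Psi$, $4$-periodic in $x$ and in $y$, such that
\begin{equation}\label{e:cell}
\rho_t+\nabla\cdot(\rho u)=0,\qquad\rho(u_t+u\cdot\nabla u-\cC_\rho u)=\mathcal F[\Psi],\qquad0\le\Psi\lesssim\delta^{1-\theta-\eta}\rho\rho'.
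\end{equation}
Moreover $\rho_-=\delta$, $\rho\lesssim1$, $\av\rho=1$, $\av{\rho u}=0$ and $|u|_\infty\ge A/10$.
\end{proposition}

\begin{proof}[{\bf Proof of Theorem \ref{t:sharp}}]
Choose an even $0\le\Xi\in C_c^\infty((-4,4)^n)$ with $\sum_{k\in\Z^n}\Xi(z+4k)=4^{-n}$. Integration against $\Xi(x-\cdot)$ computes the cell average. So \eqref{e:cell} is \eqref{e:main} with $\psi=\Xi(x-y)\Psi/(\rho\rho')$, and $u_\infty=0$. It remains to choose $\delta$. Undoing the dilation only changes constants.

(a) The function
\[
\Theta(t)=(1+t)^{-3/2}+\int_0^\infty\frac{s\,\omega(s)^\kappa}{(1+s+t)^2}\,ds
\]
is smooth, decreasing and integrable. It satisfies $\Theta\gtrsim\omega^\kappa$, $\Theta(T+t)\ge(1+T)^{-2}\Theta(t)$, and $|\dot\Theta|+|\ddot\Theta|\le8\Theta/(1+t)$. Put $\delta(t)=\Theta(T+t)^{1/\kappa}$. Then $\delta\gtrsim\omega$ and
\[
|\dot\delta|+|\ddot\delta|\le\frac{C\delta}{1+T+t}\le C\delta^{1+2\kappa/3}.
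\]
For large $T$ we have $\delta\le\delta_*$ and $A\ge\frac12$, and \eqref{e:delta} holds.

(b) Put $\delta=c_0(T+t)^{-1/\kappa}$. Then $A=(1+t/T)^{-Kc_0^\kappa}$, and \eqref{e:delta} follows from $C(T+t)^{-2/5}\le c_0^{3\kappa/5}A$. This holds if $Kc_0^\kappa\le\frac25$ and $T$ is large.
\end{proof}

We turn to Proposition \ref{p:constr}. Constants $C,C_i$ will not depend on the function $\delta$ or on the large parameters $K,K_1,K_2$. The number $\delta_*\le\frac1{10}$ is chosen last.

\medskip\noindent{\bf Symmetries}.
For $i\le d$, let $\sigma_i$ replace $x_i$ by $-x_i$ and $x_{i+1}$ by $x_{i+1}+2$, with indices modulo $d$. A vector field $v$ is \emph{equivariant} if $v\circ\sigma_i=(D\sigma_i)v$ for all $i$. Such a field has zero average, and the matrix $\av{v\otimes\tilde v}$ is diagonal for any two of them. If $\rho$ is invariant under the $\sigma_i$, then $\cC_\rho$ preserves equivariance. The next lemma produces any equivariant force from a kernel of arbitrary sign.

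\begin{lemma}\label{l:force}
Let $\rho>0$ be invariant with $\av\rho=1$. Let $u,F$ be equivariant, with
\begin{equation}\label{e:nondeg}
|u|\le2A,\qquad\av{\rho u_i^2}\ge A^2/100\quad(i\le d).
\end{equation}
Then there is a symmetric $\Psi_F$, as smooth as $\rho,u,F$, with $\mathcal F[\Psi_F]=F$ and
\[
|\Psi_F|\le C_2A^{-1}\big(|F|\rho'+|F'|\rho+\av{|F|}\rho\rho'\big).
\]
\end{lemma}

\begin{proof}
The matrices $\Sigma=\av{\rho u\otimes u}$ and $Q=\av{u\otimes F}$ are diagonal. Put
\[
q=\frac F\rho-\frac12Q\Sigma^{-1}u,\qquad\Psi_F=\rho\rho'\big(q\cdot\Sigma^{-1}u'+q'\cdot\Sigma^{-1}u\big).
\]
Then $\av{\rho u}=\av{\rho q}=0$ and $\av{\rho u\otimes q}=\frac12Q$. Hence $\mathcal F[\Psi_F]=\rho(q+\frac12Q\Sigma^{-1}u)=F$. The bound follows from \eqref{e:nondeg}.
\end{proof}

\noindent{\bf The density and the drift}.
In both constructions
\begin{equation}\label{e:ansatz}
\rho=\delta+(1-\delta)G,\qquad u=Ab+w,\qquad w=-\dot\delta\,\frac W\rho,\qquad\nabla\cdot W=1-G .
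\end{equation}
Here $|b|\le\sqrt2$, and $G$ is a sum of disjoint bumps with profile
\[
g(r)=c\exp\big(-1/(r_*^2-r^2)\big)\one_{r<r_*},
\]
normalized by $\av G=1$. Thus
\begin{equation}\label{e:G}
|\nabla G|+|\nabla^2G|\le C_\gamma G^{1-\gamma}\quad\text{for every }\gamma\in(0,1).
\end{equation}
We will also have $|G_t|\le2|\nabla G|$ and $\|W\|_{C^2}+|W_t|_\infty\le C$. It follows that $|\nabla\rho|+|\rho_t|\le C_\gamma\delta^{-\gamma}\rho$. By \eqref{e:delta} and Lemma \ref{l:flux},
\[
\rho|w_t|+\rho|\nabla w|+\rho|\cC_\rho w|\le C_\gamma\delta^{p-(\theta-1)_+-\gamma}A .
\]
Taking $\gamma$ and then $\delta_*$ small, we obtain
\begin{equation}\label{e:w}
\rho|w|\le C\delta^pA,\qquad|u|\le2A,\qquad\rho|w_t+u\cdot\nabla w-\cC_\rho w|\le\delta^\kappa A .
\end{equation}

\subsection{Dimension $n\ge3$: sliding tubes}
The clusters are tubes moving along their own axes. As in the parallel shear flocks of \cite{LRS}, the axial velocity does not affect the density. We can therefore let it solve a linear equation that contains the strong friction near the tubes.

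\step{1}{geometry}
For $j=1,2,3$, let $r_j(x)$ be the distance from $(x_{j+1},x_{j+2})$ to $2\Z\times(2\Z+1)$. Then $r_j$ does not depend on $x_j$, and $r_i+r_j\ge1$ for $i\ne j$. Put $G_j=g(r_j)$ and $G=G_1+G_2+G_3$, so that $\av{G_j}=\frac13$.

Let $\zeta$ be a smooth cutoff equal to $1$ for $r\le0.4$ and to $0$ for $r\ge0.45$, and set
\[
W_j=\zeta(r_j)\,\frac{\nabla r_j}{r_j}\int_0^{r_j}(1-g(s))\,s\,ds .
\]
The function $1-G-\sum_j\nabla\cdot W_j$ has zero mean. It is compactly supported in the connected open set $\{\min_jr_j>0.35\}\subset\R^3/2\Z^3$. It is therefore the divergence of a smooth field $W_0$ compactly supported in that set. Averaging over the coordinate reflections makes $W_0$ equivariant. We take $W=W_0+W_1+W_2+W_3$. Note that $W=W_j$ where $r_j\le0.35$.

\step{2}{the axial velocity}
Put $\rho_1=\delta+(1-\delta)G_1$ and $K_2=12(K_1+2)$. Let $V$ solve
\begin{equation}\label{e:V}
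\rho_1V_t-\dot\delta\,W_1\cdot\nabla V=\rho_1\cC_{\rho_1}V-K_1\delta^\kappa V+K_2\delta^\kappa G_1(1-V),\qquad V(0)=1 .
\end{equation}
By Lemma \ref{l:V}, $V=V(t,x_2,x_3)$ is smooth, $2$-periodic and even in each space variable. Moreover,
\begin{equation}\label{e:Vb}
0\le V\le1,\qquad|\nabla V|\le C\ \text{ on }\{r_1\ge0.15\}.
\end{equation}

We need a lower bound on $V$ inside the tubes. The quantity $I=\av{\rho_1V}$ satisfies $I(0)\ge\frac13$. Since $\av{\rho_1\cC_{\rho_1}V}=0$ and $|\dot\delta|\le\delta^p$ with $p>\kappa$,
\[
\dot I\ge\delta^\kappa\Big(-1-K_1+K_2\big(\tfrac13-\av{G_1V}\big)\Big).
\]
If $I=\frac15$, then $\av{G_1V}\le I/(1-\delta)\le\frac14$, so $\dot I>0$. Hence $I\ge\frac15$ at all times, and $\av{G_1V}\ge I-\delta\ge\frac1{10}$.

Let $\chi=\chi(r_1)\in[0,1]$ be smooth, equal to $1$ for $r_1\le0.2$ and to $0$ for $r_1\ge0.3$. Put
\[
b_1=\operatorname{sgn}\big(\cos(\pi x_2/2)\big)\,\chi V,
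\]
and define $b_2,b_3$ by cyclic permutation of the coordinates. The field $b$ is smooth and equivariant. Its components have disjoint supports, and on the support of $b_j$ neither $b_j$ nor $\rho$ depends on $x_j$. Hence $\nabla\cdot(\rho b)=0$ and $b\cdot\nabla b=0$, and \eqref{e:ansatz} solves the continuity equation.

On the support of $G_1$ we have $|u_1|=AV$. So $\av{\rho u_1^2}\ge3(1-\delta)A^2\av{G_1V}^2$, and likewise for $u_2,u_3$. This proves \eqref{e:nondeg}.

\step{3}{the kernel}
For $K\ge K_1$, let
\[
\Psi_0=\delta^\kappa\big(K_1(\rho+\rho')+(K-K_1)\rho\rho'\big),\qquad\text{so that}\quad\mathcal F[\Psi_0]=-\delta^\kappa(K_1+K\rho)u .
\]
The force still to be supplied is $F=\rho(u_t+u\cdot\nabla u-\cC_\rho u)-\mathcal F[\Psi_0]$. Since $\dot A=-K\delta^\kappa A$,
\[
F=A\big[\rho(b_t+w\cdot\nabla b-\cC_\rho b)+K_1\delta^\kappa b\big]+\rho(w_t+u\cdot\nabla w-\cC_\rho w)+\delta^\kappa(K_1+K\rho)w .
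\]
By \eqref{e:w}, the terms outside the square bracket add up to at most $2\delta^\kappa A$ for small $\delta_*$.

Let $\cL$ be the operator $\cC_\rho$ for $\rho\equiv1$. The value $\cC_\rho f(x)$ involves $\rho$ and $f$ only within distance $2R_0\le0.02$ of $x$. So we may replace $\rho$ by $\rho_1$ in the first component of the bracket. Also, $\rho_1\cC_{\rho_1}=\delta^\kappa\cL$ where $r_1>0.12$. By \eqref{e:V}, that component equals
\[
\pm\Big(K_2\delta^\kappa G_1(1-V)-\dot\delta\,VW_1\cdot\nabla\chi-\delta^\kappa[\cL,\chi]V\Big).
\]
If $k(z)\lesssim|z|^{-n-\alpha}$ is the kernel of $\cL$, then
\[
[\cL,\chi]V(x)=V(x)\cL\chi(x)+\int k(z)\big(\chi(x+z)-\chi(x)\big)\big(V(x+z)-V(x)\big)\,dz .
\]
This vanishes unless $0.18\le r_1\le0.32$, and it is bounded by \eqref{e:Vb}. Thus $|F|\le\delta^\kappa A(C_1+2K_2\rho)$, and Lemma \ref{l:force} gives
\[
|\Psi_F|\le C_2\delta^\kappa\big(C_1(\rho+\rho')+(C_1+6K_2)\rho\rho'\big).
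\]
Choose $K_1=C_1C_2$ and $K=K_1+C_2(C_1+6K_2)$. Then $|\Psi_F|\le\Psi_0\lesssim\delta^{\kappa-1}\rho\rho'$, so $\Psi=\Psi_0+\Psi_F$ satisfies \eqref{e:cell}. This proves Proposition \ref{p:constr} for $n\ge3$.

\subsection{Dimension $n=2$: moving discs}\label{s:plane}
Here $\theta\ge1$, so $\kappa\le1$. Tubes in different directions would cross, and we use four discs instead. Their velocities are the corners of a square. We keep the velocity field inside that square.

\step{1}{the flow past a disc}
Let $v_1=(1,1)$. We first find a smooth divergence-free field $J$ on $\R^2$ with
\begin{equation}\label{e:J}
J=0\ \text{ on }B(0,4r_*),\qquad J=v_1\ \text{ off }B(0,\tfrac12),\qquad0\le J_i\le\tfrac32,\qquad\tfrac13J_1\le J_2\le3J_1 .
\end{equation}
Take $P\in C_c^\infty(\R)$ whose derivative lies in $[-1,\frac14]$ and equals $-1$ on $[-4,4]$. Take a cutoff $\zeta\in C_c^\infty(B(0,\frac12))$ with values in $[0,1]$, equal to $1$ on $B(0,\frac14)$. Let $a_1=(\frac23,\frac13)$, $a_2=(\frac13,\frac23)$, and let $\xi_i$ be the linear function with $\nabla^\perp\xi_i=a_i$. Put
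\[
J=v_1+\nabla^\perp\Big(\zeta\sum_{i=1}^2r_*P(\xi_i/r_*)\Big).
\]
Then $J$ is a combination of $a_1,a_2$ with coefficients in $[0,\frac54]$, plus an $O(r_*)$ error supported where $\nabla\zeta\ne0$. For small $r_*$, at least one of the two coefficients equals $1$ at each such point. This gives \eqref{e:J}, and we fix $r_*$ accordingly.

\step{2}{the solution}
Let $X_1(t)=(1,0)+v_1\int_0^tA$. Let $X_1,\dots,X_4$ be its images in $\R^2/4\Z^2$ under $\mathrm{id},\sigma_1,\sigma_2,\sigma_1\sigma_2$. Then $\dot X_k=Av_k$, where $v_k$ runs through $(\pm1,\pm1)$. The mutual distances are at least $\sqrt2$. Indeed, $\sigma_1$ and $\sigma_2$ each shift one coordinate by $2$, and the two coordinates of $X_1-X_4$ differ by $2$ modulo $4$.

Put $G_k=g(|x-X_k|)$, $G=\sum_kG_k$ and $W=\nabla\Delta^{-1}(1-G)$. On $B(X_1,\frac12)$ set
\[
\tilde J=(1-\delta^\eta)J(x-X_1)+\delta^\eta v_1,\qquad b=v_1-\frac\delta\rho\,\tilde J,\qquad\beta=\tilde J_1+\tilde J_2 .
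\]
Extend $b$ and $\beta$ to the other three discs by symmetry, and by $b=0$, $\beta=2$ elsewhere. Since $\nabla\cdot\tilde J=0$, \eqref{e:ansatz} solves the continuity equation. By \eqref{e:J},
\begin{equation}\label{e:margin}
2\delta^\eta\le\beta\le3,\qquad1-|b_i|\ge\frac{\beta\delta}{6\rho},\qquad\min_k|b-v_k|\le\frac{\beta\delta}\rho .
\end{equation}
The last inequality and \eqref{e:w} imply \eqref{e:nondeg}.

Let $f=u_t+u\cdot\nabla u-\cC_\rho u+K\delta^\kappa u$. We claim that
\begin{equation}\label{e:f}
\rho|f|\le C_1\delta^\kappa A .
\end{equation}
By \eqref{e:w}, it suffices to bound $\rho|b_t+u\cdot\nabla b-\cC_\rho b|$ by $C\delta^\kappa$. If $x\in B(X_k,2r_*)$, then $b=v_k-\delta^{1+\eta}v_k/\rho$ within range of $x$. The bound then follows from \eqref{e:G} and Lemma \ref{l:flux} with $\gamma=\eta$. At all other points, $\rho=\delta$ within range and $b$ has bounded derivatives. There the expression is at most $C(\delta+\delta^\kappa)$.

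\step{3}{the kernel}
Put $\Lambda=12C_1\delta^{\kappa-1}/\beta$ and $z=(u+f/\Lambda)/A$. By \eqref{e:w}, \eqref{e:f} and $p>1+\eta$, we have $|z-b|\le\beta\delta/(6\rho)$. So $z\in[-1,1]^2$ by \eqref{e:margin}, and
\[
c_k=\tfrac14\Lambda(1+v_{k,1}z_1)(1+v_{k,2}z_2)\ge0 .
\]
Since $\sum_kc_k=\Lambda$ and $\sum_kc_kv_k=\Lambda z$, these functions satisfy
\begin{equation}\label{e:ck}
\sum_kc_k(Av_k-u)=f,\qquad c_k\le C\delta^{\kappa-1-\eta},\qquad\rho\,c_k|Av_k-u|\le C\delta^\kappa A .
\end{equation}
For the last bound, let $v_j$ be the corner nearest to $b$. Then $|Av_j-u|\le2A\beta\delta/\rho$, while $c_k\le C\Lambda\beta\delta/\rho$ for $k\ne j$.

Let $\pi_k=G_k/\av{\rho G_k}$, so that $\av{\rho\pi_k}=1$ and $\pi_k|u-Av_k|\le C\delta^{1+\eta}A$. Define
\[
\Psi_1=\rho\rho'\sum_k(c_k\pi_k'+c_k'\pi_k)\ge0 .
\]
Writing $u'-u=(u'-Av_k)+(Av_k-u)$, we find
\[
\frac{\mathcal F[\Psi_1]}\rho-f=\sum_k\Big(c_k\av{\rho\pi_k(u-Av_k)}+\pi_k\av{\rho c_k(u-Av_k)}+\pi_k(Av_k-u)\av{\rho c_k}\Big).
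\]
By \eqref{e:ck}, each term on the right is at most $C\delta^\kappa A$. So the equivariant field $F=\rho f-\mathcal F[\Psi_1]$ obeys $|F|\le C\delta^\kappa A\rho$, and Lemma \ref{l:force} gives $|\Psi_F|\le C_3\delta^\kappa\rho\rho'$.

Choose $K=C_3$ and $\Psi=K\delta^\kappa\rho\rho'+\Psi_F+\Psi_1$. Then $0\le\Psi\lesssim\delta^{\kappa-1-\eta}\rho\rho'$ and $\mathcal F[\Psi]=\rho f-K\delta^\kappa\rho u$. This is \eqref{e:cell}, and the proof of Proposition \ref{p:constr} is complete.

\section{Extensions and an open question}\label{s:disc}

\begin{remark}({\bf Larger $\tau$}).
For $\tau>n+\alpha$, \cite[Theorem 5.1]{ST} assumes in addition that $\rho$ is bounded in $L^{(\tau-n)/\alpha}$. H\"older's inequality then gives $m_t(\Omega(x,y))^{(\tau-n)/n}\lesssim|x-y|^{\tau-n-\alpha}$. So \eqref{e:H} holds with exponent $1$ in place of $\theta$, and Theorems \ref{t:flock} and \ref{t:rates} apply with $\kappa=1$.
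\end{remark}

\begin{remark}({\bf A condition on the data}).
The proof of Theorem \ref{t:rates} shows that a global smooth solution flocks exponentially if \eqref{e:trap} holds at $T=0$. This condition involves no derivatives of the data and no pointwise bound on $\rho_0$.
\end{remark}

It remains open whether every smooth non-vacuous solution flocks for the unperturbed kernel \eqref{e:topo} with $\tau=n\ge2$. By Theorem \ref{t:flock}, a counterexample must have $\int^\infty\mu\,dt<\infty$. By Theorem \ref{t:sharp}, a proof for $n\ge3$ must use more than the symmetry of the kernel and bounds of the form $\one_{r<R_0}\lesssim h\lesssim\one_{r<C_nR_0}$ on its cutoff.

\appendix
\section{Estimates for the topological operator}

We keep the normalization of Section \ref{s:frame}. If $\bar\rho(x,z)$ is the mean of $\rho$ over $\Omega(x,x+z)$, then
\begin{equation}\label{e:rep}
\phi_\rho(x,x+z)=k(z)\,\bar\rho(x,z)^{-\theta},\qquad k(z)=c_\Omega h(|z|)|z|^{-n-\alpha}.
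\end{equation}
For smooth $\rho$, the difference $\bar\rho(x,z)-\rho(x)$ is $O(|z|)$, together with all its derivatives in $(t,x)$. Pairing $z$ with $-z$ shows that $\cC_\rho f$ is smooth whenever $f$ and $\rho>0$ are smooth.

\begin{lemma}\label{l:flux}
Let $\rho=\delta+(1-\delta)G$, where $0<\delta\le\frac12$ and $G\ge0$ is bounded and satisfies \eqref{e:G}. Then for every $\gamma>0$ and $Y\in C^2$,
\[
\rho\,|\cC_\rho(Y/\rho)|\le C_\gamma\,\delta^{-(\theta-1)_+-\gamma}\|Y\|_{C^2}.
\]
\end{lemma}

\begin{proof}
Assume $\|Y\|_{C^2}=1$ and that $\gamma$ is small. Put $\ell=\delta^{\gamma/(\tau+\alpha)}$. By \eqref{e:G}, $|\nabla\rho|+|\nabla^2\rho|\le C\rho/\ell$. In particular, $\rho$ varies by a bounded factor on balls of radius $\ell$. By \eqref{e:rep},
\[
\rho\,\cC_\rho(Y/\rho)(x)=\mathrm{p.v.}\int k(z)\,\bar\rho(x,z)^{-\theta}E(z)\,dz,\qquad E(z)=\rho(x)Y(x+z)-\rho(x+z)Y(x).
\]

For $|z|\le\ell$ we have $\bar\rho^{-\theta}=\rho(x)^{-\theta}(1+O(|z|/\ell))$. Also, $E$ is a linear function of size $O(\rho(x)|z|/\ell)$ plus an error $O(\rho(x)|z|^2/\ell^2)$. The leading term is odd, so this region contributes at most $C\rho(x)^{1-\theta}\ell^{-\alpha}$.

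For $\ell<|z|\le2R_0$, put $\rho^*=\max\{\rho(x),\rho(x+z)\}$. By convexity, $\Omega(x,x+z)$ contains its copies shrunk by the factor $\ell$ about either tip. Hence $\bar\rho\ge c\ell^n\rho^*$, while $|E|\le C\rho^*$. Since $\delta\le\rho^*\le C$, this region contributes at most $C\delta^{-(\theta-1)_+}\ell^{-\tau-\alpha}$.
\end{proof}

\begin{lemma}\label{l:V}
Let $K_1,K_2\ge0$ and $|\dot\delta|\le\delta^\kappa$. Then \eqref{e:V} has a unique global smooth $2$-periodic solution. It depends only on $(t,x_2,x_3)$ and is even in $x_2$ and in $x_3$. It satisfies \eqref{e:Vb} with $C$ independent of $K_1,K_2$ and $\delta$.
\end{lemma}

\begin{proof}
\emph{Existence}. Fix a finite time interval. The operator $\rho_1\cC_{\rho_1}$ has the symmetric kernel $\phi_{\rho_1}\rho_1\rho_1'$, which is comparable to $|x-y|^{-n-\alpha}$ near the diagonal. The derivatives of this kernel along the diagonal are symmetric and $O(|x-y|^{-n-\alpha})$, so they define bounded forms on $H^{\alpha/2}$.

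Divide \eqref{e:V} by $\rho_1$ and add $\varepsilon\Delta V$. Since $\alpha<2$, the result is a lower-order linear perturbation of the heat equation, and it has a smooth solution. Apply $\partial^j$ and test with $\rho_1\partial^jV$, for all $|j|\le l$. Uniformly in $\varepsilon\le1$, this gives
\[
\frac d{dt}\sum_{|j|\le l}\int\rho_1|\partial^jV|^2+c\|V\|_{H^{l+\alpha/2}}^2\lesssim1+\|V\|_{H^l}^2+\|V\|_{H^{l-1+\alpha/2}}\|V\|_{H^{l+\alpha/2}} .
\]
Gr\"onwall's lemma and the limit $\varepsilon\to0$ produce a smooth solution. The maximum principle gives uniqueness and $0\le V\le1$. The symmetries follow from uniqueness.

\emph{The uniform gradient bound}. Introduce the time $s=\int_0^t\delta^{1-\theta}$. On $\mathcal U=\{r_1>0.12\}$ the equation reads
\[
V_s+\mathbf a\cdot\nabla V=\cL V-K_1V,\qquad\mathbf a=-\dot\delta\,\delta^{-\kappa}W_1,
\]
and $\mathbf a$ is uniformly bounded in every $C^l$. By \eqref{e:rep}, $-\cL$ is a non-negative elliptic Fourier multiplier of class $S^\alpha_{1,0}$.

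Take smooth periodic cutoffs $\chi_1,\chi_2$ supported in $\mathcal U$, with $\chi_2=1$ near the support of $\chi_1$. Then $Z=\chi_1V$ solves
\[
Z_s+\mathbf a\cdot\nabla Z-\cL Z+K_1Z=\mathcal R:=V\mathbf a\cdot\nabla\chi_1-[\cL,\chi_1]V .
\]
The commutator has order $\alpha-1$, and $[\cL,\chi_1](1-\chi_2)$ has a smooth kernel. With $\sigma=\min\{\frac\alpha2,1-\frac\alpha2\}$, it follows that
\[
\|\mathcal R\|_{H^{l-\alpha/2}}\le C\big(1+\|\chi_2V\|_{H^{l-\sigma}}\big)\qquad\text{for real }l\ge\sigma .
\]
In the $H^l$ energy estimate, the term with $K_1$ has a good sign, and the transport term contributes at most $C\|Z\|_{H^l}^2$. We absorb the latter into the dissipation by interpolation, using $|Z|\le C$. Thus
\[
\frac d{ds}\|Z\|_{H^l}^2+c\|Z\|_{H^l}^2\le C\big(1+\|\chi_2V\|_{H^{l-\sigma}}^2\big),\qquad Z(0)=\chi_1 .
\]
So a time-independent bound for $V$ in $H^{l-\sigma}_{\rm loc}(\mathcal U)$ implies one in $H^l_{\rm loc}(\mathcal U)$. Starting from $0\le V\le1$, we reach $l>\frac n2+1$ in finitely many steps. This proves \eqref{e:Vb}.
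\end{proof}

\begin{thebibliography}{99}
\bibitem{DS} H. Dietert and R. Shvydkoy, \emph{On Cucker--Smale dynamical systems with degenerate communication}, arXiv:1903.00094.
\bibitem{LaP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{LRS} D. Lear, D. N. Reynolds and R. Shvydkoy, \emph{Global solutions to multi-dimensional topological Euler alignment systems}, arXiv:2107.00709.
\bibitem{LP} T. M. Leslie and J. Peszek, \emph{Topological and purely topological alignment dynamics}, arXiv:2601.11828.
\bibitem{MPT} J. Morales, J. Peszek and E. Tadmor, \emph{Flocking with short-range interactions}, J. Stat. Phys. (2019), arXiv:1812.03567.
\bibitem{RS} D. N. Reynolds and R. Shvydkoy, \emph{Local well-posedness of the topological Euler alignment models of collective behavior}, arXiv:1910.01505.
\bibitem{Sh} R. Shvydkoy, \emph{Environmental averaging}, EMS Surv. Math. Sci. 11 (2024), 277--413.
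\bibitem{ST} R. Shvydkoy and E. Tadmor, \emph{Topologically based fractional diffusion and emergent dynamics with short-range interactions}, SIAM J. Math. Anal. 52 (2020), 5792--5839, arXiv:1806.01371.
\bibitem{Ta} E. Tadmor, \emph{On the mathematics of swarming: emergent behavior in alignment dynamics}, Notices Amer. Math. Soc. (2021), arXiv:2102.09134.
\bibitem{To} G. T. Toussaint, \emph{The relative neighbourhood graph of a finite planar set}, Pattern Recognition 12 (1980), 261--268.
\end{thebibliography}

\end{document}
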